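\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ed}{\Delta_e}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\close}{\textnormal{\texttt{close}}}
\newcommand{\far}{\textnormal{\texttt{far}}}

\title{Gap Edit Distance by Halving the Set of Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldenberg, Krauthgamer and Saha [FOCS 2019] showed that time
$O(\frac{n\log n}{t}+t^3)$ suffices to tell, with one-sided error, whether two
strings of length $n$ are at edit distance at most $t/2$ or more than $13t^2$.
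Their proof, and its simplification by Kociumaka and Saha [FOCS 2020], extract a
period from the input, test it by sampling, and locate its breaks by binary
search.

We give a short, self-contained proof that needs none of these steps. The
algorithm is a nine-line scan. It keeps a set of candidate shifts and spot-checks
only the largest one. When a check fails, it discards every shift that has a
mismatch in the next $O(t)$ positions. We show that this always discards at least
half of the candidates, and the rest of the proof is the pigeonhole principle and
Markov's inequality. The worst-case running time is
$O(\frac{n}{t}\log(t+1)+t^3)$.
\end{abstract}

\section{Introduction}

The \emph{edit distance} $\ed(x,y)$ counts the fewest single-character insertions,
deletions and substitutions that turn a string $x$ into a string
$y$~\cite{Lev65}. For strings of length $n$, one can decide whether
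$\ed(x,y)\le t$ in time $O(n+t^2)$~\cite{LV88}. The linear term is unavoidable for
an exact answer, since a single substitution can hide anywhere.

\paragraph{Sublinear time}
Faster algorithms become possible for the \emph{gap} problem, where the distance
is promised to be either at most $t$ or much larger. After the early work
of~\cite{BEKMRRS03,AO09}, Goldenberg, Krauthgamer and Saha~\cite{GKS19} gave the
first sublinear-time algorithm for the quadratic gap, $t$ versus $\Theta(t^2)$, in
the regime of small $t$. The purpose of this paper is a simpler proof of their
theorem.

\subsection{Results}

\begin{theorem}\label{thm:main}
Let $x,y\in\Sigma^n$ and let $t\ge1$ be an integer. The query and time complexity
of Algorithm~\ref{alg:main} is $O(\frac nt\log(t+1)+t^3)$ in the worst case, and
its answer is
\begin{itemize}
\item \close{} with probability $1$, when $\ed(x,y)\le t/2$;
\item \far{} with probability at least $4/5$, when $\ed(x,y)>13t^2$.
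\end{itemize}
\end{theorem}

For $\Sigma=\{0,1\}$ and $t\le\sqrt n$, this implies the main theorem
of~\cite[Theorem~1.1]{GKS19}, which has the same thresholds, complexity
$O(\frac{n\log n}{t}+t^3)$ and success probability $2/3$. Our proof invokes no
result from string algorithms, and the only data structure is a sorted list. If
one line is implemented by textbook pattern matching, then the $t^3$ term drops to
$t^2\log(t+1)$ (Section~\ref{sec:extensions}). We do not treat the extension to
subquadratic gaps that is sketched in~\cite{GKS19}.

\paragraph{Previous Work}
The algorithm of~\cite{GKS19} simulates the dynamic program for edit distance on
its ``potent'' diagonals, and alternates between reading contiguous blocks and
sampling. When several diagonals are alive, it extracts a common period of the two
strings, tests that period on samples, and finds a period transition by binary
search. Suffix trees are needed to meet the time bound.

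The closest work to ours, and the simplest earlier proof that we know of a bound
$\tO(\frac nt+t^3)$, is by Kociumaka and Saha~\cite[Section~3]{KS20}.%
\footnote{The notation $\tO(\cdot)$ suppresses polylogarithmic factors in $n$.}
They achieve time $\tO(\frac nt+t^2)$ by replacing the dynamic program with a
greedy loop of $O(t)$ approximate longest-match queries. The loop is short, but
the periodicity machinery remains inside the queries. Each query is an exponential
search over a decision procedure. That procedure uses exact pattern matching,
computes a shortest period, samples for a deviation from it, and runs a binary
search to turn the deviation into a non-periodic fragment. Brakensiek, Charikar
and Rubinstein~\cite{BCR20} found the same greedy loop independently. They
implement it by hashing, in time $\tO(n/\sqrt t)$, which does not give the bound
of~\cite{GKS19} for small $t$.

Goldenberg, Kociumaka, Krauthgamer and Saha~\cite{GKKS22} give a short reduction
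from the gap problem to instances with a smaller gap on sampled substrings. It
readily gives $\tO(n/t)$ queries. To bound the time by $n^{1+o(1)}/t$, they solve
these instances with the approximation algorithm of Andoni and
Nosatzki~\cite{AN20}. More elaborate algorithms solve the quadratic gap problem in
time $\tO(n/t^{3/2})$~\cite{GKKS22} and $n/t^{2-o(1)}+\mathrm{poly}(t)$
\cite{BCFN22}; see also~\cite{BCFK24}. We do not compete with these bounds.

\subsection{Techniques}

We scan $x$ from left to right in \emph{phases}. A phase starts with all shifts
(diagonals) of size at most $t/2$ as candidates, and ends when each of them has
been seen to mismatch. A completed phase thus certifies an edit operation, and
after more than $t/2$ phases it is safe to answer \far{}.

Comparing each sampled character of $x$ under all the candidates would be too
slow, so we compare it under \emph{only the largest} one. This choice makes the
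shift monotone within a phase, so all its changes together cost $O(t)$ insertions
and deletions. Sampling one position in every $B$ lets about $B$ mismatches pass
for each one that is caught. If the scan reaches the end, and no phase has more
than $L$ failed comparisons, we therefore expect to have traced an alignment of
cost $O(t\cdot(t+BL))$. Everything depends on making $L$ small.

To this end, after a failed comparison we read the next $O(t)$ characters and
discard all the candidates that mismatch there. The key point
(Lemma~\ref{lem:halving}) is that \emph{this halves the candidate set}, because a
translate of the surviving set lies among the discarded candidates. Hence
$L=O(\log t)$, and we can afford $B=\Theta(t/\log t)$. Periodicity is the reason
behind the halving, but the algorithm never computes or tests a period, and the
proof uses only a chain of three equalities.

Several ingredients are borrowed. The phases are a form of the greedy partition
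of~\cite{KS20,BCR20}. Spot-checking one diagonal is the ``shift check''
of~\cite{GKS19}, and both~\cite{GKS19,KS20} eliminate diagonals by reading a short
window near a period break. Scans that change the diagonal upon a mismatch appear
in~\cite{Sah14,CGK16,KoS23}, and over samples in~\cite{KS20}.
Lemma~\ref{lem:closure} is a form of the known fact that overlapping occurrences
of a pattern form an arithmetic progression~\cite{BG95}. The last step of
Lemma~\ref{lem:halving} is in the spirit of Vishkin's duels~\cite{Vis85}, and the
count of failures mirrors the halving algorithm of online learning~\cite{Lit88}.
What is new, to our knowledge, is the observation that \emph{any} mismatch on the
largest candidate halves the set. This is what removes the period test and both
searches.

\paragraph{Organization}
Section~\ref{sec:prelims} records two standard ways to bound edit distance, one
from above and one from below. Section~\ref{sec:sublinear} proves the halving
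lemma (in Section~\ref{sec:halving}), presents the algorithm (in
Section~\ref{sec:algorithm}), and then analyzes it.

\section{Preliminaries: Rows and Diagonals}\label{sec:prelims}

\paragraph{Notation}
Fix $x,y\in\Sigma^n$ and $t\ge1$, and put $k=\lfloor t/2\rfloor$. Note that
$2k\le t$ and $k+1\le t$. We write $[i..j]$ for the set of integers from $i$ to
$j$, and logarithms are in base $2$. To avoid boundary cases, set $x_i=y_i=\#$ for
every integer $i\notin[1..n]$, where $\#\notin\Sigma$. Reading or comparing
characters and operating on indices take unit time.

Following~\cite{GKS19}, we call a position $i\ge1$ of $x$ a \emph{row} and a shift
$d$ a \emph{diagonal}. Diagonal $d$ has a \emph{match} at row $i$ if
$x_i=y_{i+d}$, and a \emph{mismatch} otherwise. For an interval $I$ of rows, let
\[
  M(I)=\{d\in[-k..k]:\ x_i=y_{i+d}\text{ for all }i\in I\}.
\]
A \emph{window} is an interval of the form $[j..j+2k]$.

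\subsection{Upper Bounds from Walks in the Grid}

For $i\ge0$ and any integer $d$, let $c(i,d)$ be the edit distance between the
prefixes $x_{[1..i]}$ and $y_{[1..i+d]}$, with all padding symbols dropped. Thus
$c(0,0)=0$, and $c(i,0)=\ed(x,y)$ for $i\ge n$. The next lemma prices the moves of
a walk on the pairs $(i,d)$. Changing the diagonal costs the size of the change,
and advancing along a diagonal costs $1$ per mismatch.

\begin{lemma}\label{lem:walk}
For all $i\ge0$ and all integers $d,d'$,
\[
  c(i,d')\le c(i,d)+|d-d'|
  \qquad\text{and}\qquad
  c(i+1,d)\le c(i,d)+\mathbf{1}[x_{i+1}\ne y_{i+1+d}].
\]
\end{lemma}

\begin{proof}
In the first inequality, the two prefixes of $y$ differ in length by at most
$|d-d'|$. In the second, we append $x_{i+1}$ to one prefix and $y_{i+1+d}$ to the
other, omitting a symbol if it is $\#$. This cannot increase the distance if the
two symbols are equal, and increases it by at most $1$ otherwise.
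\end{proof}

\subsection{Lower Bounds from Disjoint Intervals}

The following is the usual pigeonhole filter of approximate string
matching~\cite{WM92}.

\begin{lemma}\label{lem:pigeon}
If $\ed(x,y)\le k$, then among any $k+1$ disjoint intervals of rows there is an
interval $I$ with $M(I)\ne\emptyset$.
\end{lemma}

\begin{proof}
Take an alignment of $x$ with $y$ that has at most $k$ edits, and extend it by
matching $x_i$ to $y_i$ for all $i>n$. Say that an edit \emph{hits} $I$ if it
deletes or substitutes some $x_i$ with $i\in I$, or inserts a character between
$x_i$ and $x_{i+1}$ with $i,i+1\in I$. Each edit hits at most one of the
intervals, so some interval $I$ is not hit. Then $x_I$ appears intact in $y$. Its
shift is the number of insertions before it minus the number of deletions before
it, which lies in $[-k..k]$.
\end{proof}

\section{Sublinear Algorithm for Quadratic Gap}\label{sec:sublinear}

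\subsection{Halving the Set of Diagonals}\label{sec:halving}

Both lemmas in this subsection come from one identity. If $u,v,w\in M(W)$, and the
rows $p$ and $p+u-v$ both lie in $W$, then
\begin{equation}\label{eq:chain}
  x_p=y_{p+u}=x_{p+u-v}=y_{p+u-v+w}.
\end{equation}
In words, diagonal $u-v+w$ has a match at row $p$.

\begin{lemma}\label{lem:closure}
Let $W$ be a window. If $a\le b\le d$ belong to $M(W)$, then so does $a+d-b$.
\end{lemma}

\begin{proof}
We have $a\le a+d-b\le d$, so this diagonal lies in $[-k..k]$. Fix $p\in W$. The
positions $p+a-b\le p$ and $p+d-b\ge p$ are at distance $d-a\le 2k$ from each
other, so at least one of them lies in $W$. Apply~\eqref{eq:chain} with
$(u,v,w)=(a,b,d)$ in the first case and with $(u,v,w)=(d,b,a)$ in the second.
Either way, $a+d-b$ has a match at row $p$.
\end{proof}

\begin{lemma}[Halving]\label{lem:halving}
Let $\D\ne\emptyset$ be the intersection of $[-k..k]$ with zero or more sets
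$M(W)$, where each $W$ is a window. Suppose that $d=\max\D$ has a mismatch at row
$j$. Then $\D'=\D\cap M([j..j+2k])$ satisfies $|\D'|\le|\D|/2$.
\end{lemma}

\begin{proof}
Assume $\D'\neq\emptyset$, and let $b=\max\D'$ and $\delta=d-b\in[0..2k]$. It
suffices to show that $a+\delta\in\D\setminus\D'$ for every $a\in\D'$.

The diagonals $a\le b\le d$ all belong to $\D$. So $a+\delta$ lies between $a$ and
$d$, and by Lemma~\ref{lem:closure} it belongs to each set $M(W)$ that defines
$\D$. Hence $a+\delta\in\D$.

Suppose that $a+\delta\in\D'$. The window $[j..j+2k]$ contains both $j$ and
$j+\delta$, so we may apply~\eqref{eq:chain} to it with $p=j$ and
$(u,v,w)=(a+\delta,a,b)$. We get that $b+\delta=d$ has a match at row $j$, a
contradiction.
\end{proof}

\subsection{The Algorithm}\label{sec:algorithm}

Let $L=\lfloor\log(2k+1)\rfloor+1$. Since $2k+1<2^{k+1}$, we have
$L\le k+1\le t$. We may therefore fix an integer $B$ with
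\[
  t/L\le B\le 2t/L,
\]
and even take it to be a power of $2$, so that line~\ref{ln:pick} below needs just
$\log B$ random bits.

\begin{algorithm}[ht]
\caption{Quadratic gap edit distance}\label{alg:main}
\DontPrintSemicolon
$i\gets0$\;
\For{$\mathit{phase}=1$ \KwTo $k+1$}{
  $\D\gets[-k..k]$\;
  \While{$\D\ne\emptyset$}{
    \lIf{$i\ge n$}{\Return{\close}}
    pick $j\in[i+1..i+B]$ uniformly at random, then set $i\gets i+B$\label{ln:pick}\;
    \lIf{$x_j\ne y_{j+\max\D}$}{$\D\gets\D\cap M([j..j+2k])$\label{ln:filter}}
  }
  $i\gets i+2k$\label{ln:skip}\;
}
\Return{\far}\;
\end{algorithm}

A \emph{round} is one execution of lines~\ref{ln:pick}--\ref{ln:filter}. Its
\emph{block} is the set of $B$ rows from which $j$ is drawn, and its
\emph{diagonal} is the value of $\max\D$ when it starts. The round \emph{fails} if
this diagonal has a mismatch at row $j$. Each round starts with $i<n$ and advances
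$i$ by $B$, so there are at most $\lceil n/B\rceil$ rounds.

\subsection{Analysis}

Every update of $\D$ in line~\ref{ln:filter} satisfies the hypotheses of
Lemma~\ref{lem:halving}. As $2^L>2k+1$, we obtain the following for every input
and all random choices.

\begin{corollary}\label{cor:failures}
After $h$ failed rounds of a phase, $|\D|\le(2k+1)/2^h$. In particular, at most
$L$ rounds fail in each phase.
\end{corollary}

Theorem~\ref{thm:main} is the conjunction of the next three lemmas.

\begin{lemma}\label{lem:close}
The algorithm never answers \far{} when $\ed(x,y)\le t/2$.
\end{lemma}

\begin{lemma}\label{lem:far}
The algorithm answers \close{} with probability at most $1/5$ when
$\ed(x,y)>13t^2$.
\end{lemma}

\begin{lemma}\label{lem:time}
Every execution takes $O(\frac nt\log(t+1)+t^3)$ time and queries.
\end{lemma}

\subsection{Proof of the Close Case}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
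Suppose that the answer is \far{}, so all $k+1$ phases ended with $\D=\emptyset$.
To a phase that advances $i$ from $i_0$ to $i_1$, including line~\ref{ln:skip},
associate the interval $I=[i_0+1..i_1]$. These intervals are disjoint. Thanks to
line~\ref{ln:skip}, every window read during a phase is contained in its interval
$I$. Hence no diagonal of $M(I)$ is discarded in that phase, which means that
$M(I)=\emptyset$. Lemma~\ref{lem:pigeon} gives $\ed(x,y)\ge k+1>t/2$.
\end{proof}

\subsection{Proof of the Far Case}

Let $Z_r$ be the number of mismatches that the diagonal of the $r$-th round has in
the block of that round, with $Z_r=0$ if there is no $r$-th round. Put
$Z=\sum_{r=1}^{\lceil n/B\rceil}Z_r$.

\begin{claim}\label{cl:cost}
If the answer is \close{}, then $\ed(x,y)\le 3t^2+Z$.
\end{claim}

\begin{proof}
Consider a phase, possibly cut short by the answer, that advances $i$ from $i_0$
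to $i_1>i_0$. Walk from $(i_0,0)$ to $(i_1,0)$ as follows, paying according to
Lemma~\ref{lem:walk}.
\begin{enumerate}
\item Move to diagonal $k$, at cost $k$.
\item Cross each block of the phase along the diagonal of its round, at cost $Z_r$
for round $r$. Since $\D$ only shrinks, these diagonals form a non-increasing
sequence in $[-k..k]$. So the moves between them cost at most $2k$ in total.
\item Return to diagonal $0$, at cost at most $k$.
\item Cross the rows skipped by line~\ref{ln:skip}, if it was executed, at cost at
most $2k$.
\end{enumerate}
Thus $c(i_1,0)-c(i_0,0)$ is at most $6k$ plus the sum of $Z_r$ over the rounds of
the phase. There are at most $k+1$ phases, and the final value of $i$ is at least
$n$. Summing over the phases gives $\ed(x,y)\le 6k(k+1)+Z\le 3t^2+Z$.
\end{proof}

\begin{claim}\label{cl:expectation}
$\E[Z]\le2t^2$.
\end{claim}

\begin{proof}
Let $F_r$ be the indicator that there is an $r$-th round and that it fails. The
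random choices of the earlier rounds determine whether this round exists, as well
as its block and its diagonal, and hence they determine $Z_r$. Conditioned on
these choices, $F_r=1$ with probability exactly $Z_r/B$. Therefore
$\E[Z_r]=B\cdot\E[F_r]$, and by Corollary~\ref{cor:failures},
\[
  \E[Z]=B\cdot\E\Big[\sum_r F_r\Big]\le BL(k+1)\le2t^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
If $\ed(x,y)>13t^2$, then by Claim~\ref{cl:cost} the answer \close{} requires
$Z>10t^2$. By Claim~\ref{cl:expectation} and Markov's inequality, this has
probability at most $1/5$.
\end{proof}

\subsection{Query and Time Complexity}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Store $\D$ as a sorted list. Initializing it takes $O(t)$ time per phase. Apart
from updates of $\D$, each round takes constant time, and there are at most
$\lceil n/B\rceil\le nL/t+1$ rounds, where $L=O(\log(t+1))$.

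To update $\D$, check each of its diagonals directly on the $2k+1$ rows of the
window, in time $O(t|\D|)$. By Corollary~\ref{cor:failures}, the sizes $|\D|$ at
the updates of one phase sum to at most $2(2k+1)$. The updates thus take $O(t^2)$
time per phase and $O(t^3)$ time overall. The number of queries is bounded by the
running time.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Faster Updates and a Succinct Alignment}\label{sec:extensions}

The set $M([j..j+2k])$ lists the occurrences of $x_{[j..j+2k]}$ in
$y_{[j-k..j+3k]}$. The Knuth--Morris--Pratt algorithm~\cite{KMP77} finds all
occurrences of a pattern in a text in time linear in their total length, which
here is $O(t)$. There are at most $L(k+1)$ updates, so with this implementation
Theorem~\ref{thm:main} holds with complexity
$O\big((\frac nt+t^2)\log(t+1)\big)$. This recovers the running time
of~\cite{KS20} for the quadratic gap, with a single logarithmic factor.

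Finally, the walk in Claim~\ref{cl:cost} changes its diagonal at most $L+2$ times
per phase, and the algorithm can record these changes as it runs. Together with
the answer \close{}, it can therefore output $O(t\log(t+1))$ pairs of a row and a
diagonal that describe an alignment of cost at most $3t^2+Z$, where
$\E[Z]\le 2t^2$.

\end{document}
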